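# Simpson's Conjecture for Groupoids up to Dimension Four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the $n$-groupoids whose compositions obey the associativity and interchange laws strictly, while their units and inverses are weak. We prove that for $n\le 4$, localising their category along the equivalences gives the $(\infty,1)$-category of homotopy $n$-types. In particular, such a groupoid is determined up to equivalence by its classifying space, and every map of classifying spaces comes from a zig-zag of strict morphisms.

## Introduction

Let $A$ be a strict $n$-groupoid. Its classifying space is an $n$-type, but for $n\ge 3$ not every $n$-type arises in this way. Simpson [Sim] proved this for the $3$-type of $S^2$ and traced the failure to the strict units, which make the Eckmann–Hilton argument available. He proposed to weaken the units and to leave all compositions strict.

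To fix a definition, an *$n$-semicategory* has cells in dimensions $0,\dots,n$. Two cells of the same dimension can be composed along a common boundary, and the associativity and interchange laws hold strictly. There are no identity cells and no whiskerings. An $n$-semicategory is a *weakly unital $n$-groupoid* if, in each dimension, units and inverses exist up to higher cells and composing with a cell is an equivalence (Definition 1.4). We denote by $\mathcal G_n$ the category of these objects and of their strict morphisms. Each $A\in\mathcal G_n$ has a classifying space $\|A\|$, the realisation of its multi-semisimplicial nerve.

### Comparison with homotopy types

Conjecture 1 of [Sim] predicts that such groupoids and $n$-types have equivalent localisations. Write $L\mathcal G_n$ for the $(\infty,1)$-localisation along the equivalences, and $\mathcal S_{\le n}$ for the $(\infty,1)$-category of $n$-types. The following is Theorem 4.6 of the text.

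**Theorem 1.** *For $n\le 4$, the classifying space induces an equivalence $L\mathcal G_n\to\mathcal S_{\le n}$.*

The conjecture has been studied in several forms. Kock [Koc] gave one precise formulation and analysed it in dimension two. Joyal and Kock [JK] realised all simply connected $3$-types. Henry [Hen] obtained an equivalence in all dimensions for a variant in which only the *regular* compositions are strict, a class that excludes the horizontal composition of $2$-cells. Chanavat and Hadzihasanovic [CH] prove a semi-strictification theorem in another model. A recent account of the problem can be found in [dJKPP].

In Theorem 1, having weak units is a property, as in [Sim], and not an additional structure, as in [Koc]. Our two functors are inverse up to natural zig-zags, and we do not construct the adjunction morphisms also requested in [Sim]. We make no claim for $n\ge5$, nor for Simpson's second conjecture, which concerns non-invertible cells.

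### Pasting without units

Theorem 1 requires us to control *every* model of a given space, and the difficulty lies in dimension two. A $2$-polygraph $S$ defines both a CW complex $K(S)$ and a free $2$-semicategory $F(S)$, and there is a natural map $r:\|F(S)\|\to K(S)$. To compare the two spaces one would like to use a pasting theorem, but its proof needs identity $2$-cells. Formal arguments control the difference only up to degree three, which leaves an obstruction with values in $\pi_4$. We show that weak units force this obstruction to vanish. Proposition 4.5 is a precise form of the next statement.

**Proposition 2.** *Let $A$ be a weakly unital $4$-groupoid. For any morphism $F(S)\to A_{\le2}$, the induced map $\|F(S)\|\to\|A\|$ factors through $r$, up to a canonical homotopy.*

The inverse functor follows the pattern of [JK]: we build the lower cells freely and pull the top cells back from the space. The use of pasting diagrams labelled in a space goes back to Kapranov and Voevodsky [KV]. Henry [Hen] points out that three-dimensional diagrams need not be contractible. We therefore use only plane diagrams, and obtain the $3$-cells as paths in a nonpositively curved cube complex. This complex is an analogue, one dimension higher, of the Squier complexes studied by Guba–Sapir [GS] and Farley [Far].

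### Organisation of the paper

Section 1 defines weakly unital groupoids and describes them as iterated Čech nerves, Proposition 1.5. Section 2 treats the combinatorics of pasting schemes. In Section 3 we attach a weakly unital groupoid to each $n$-type. Section 4 proves Proposition 2 and deduces Theorem 1.

## 1. Weakly unital groupoids

### 1.1. Semicategories and nerves

**Definition 1.1.** A *$0$-semicategory* is a set. A *$k$-semicategory* $A$ consists of a set of objects, of $(k-1)$-semicategories $A(x,y)$, and of strictly associative morphisms $A(x,y)\times A(y,z)\to A(x,z)$. Discarding the cells of dimension greater than $j$ gives a $j$-semicategory $A_{\le j}$.

We write $a\cdot b$ for composition along objects and $a\circ b$ for composition along $1$-cells, both in diagrammatic order.

Let $\mathcal S$ be the $(\infty,1)$-category of spaces. Limits and colimits in this section are taken in $\mathcal S$. A *$k$-fold semisimplicial space* is a functor $Z:(\Delta_{\rm inj}^{\rm op})^k\to\mathcal S$. We write $\|Z\|$ for its colimit, and $Z_{\le j}$ for the $j$-fold object obtained by setting the last $k-j$ indices to zero.

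We call $Z$ *globular* if $Z_{m_1,\dots,m_{i-1},0,\bullet,\dots,\bullet}$ is constant for all $i$ and all $m_1,\dots,m_{i-1}$. It is a *Segal object* if, in addition, the Segal maps in each variable are equivalences. Segal objects are closed under limits.

The nerve of a $k$-semicategory is defined inductively by $NA_{0,\bullet}=\operatorname{Ob}A$ and
$$NA_{m,\bullet}=\coprod_{x_0,\dots,x_m}N\big(A(x_0,x_1)\times\dots\times A(x_{m-1},x_m)\big).$$
It identifies $k$-semicategories with levelwise discrete Segal objects. The geometric realisation $\|A\|$ of $NA$ is a CW complex representing $\|NA\|$.

### 1.2. Semicategories over a space

The Čech nerve of a map $g:Z\to Y$ is given by $\check C(g)_m=Z\times_Y\dots\times_YZ$, with $m+1$ factors. It is the right Kan extension of $Z$ from degree zero in $\mathcal S_{/Y}$. If $g$ is surjective on $\pi_0$, then $\|\check C(g)\|\simeq Y$ [Lur, 6.2.3.5, 6.5.3.7, 7.2.1.15].

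A $k$-semicategory *over* a space $X$ is a $k$-semicategory $W$ with a map $\|W\|\to X$. Equivalently, we are given a map from $NW$ to the constant diagram $X$. Below, the target of a map is regarded as constant in any missing variables.

**Construction 1.2.** Let $W$ be a $k$-semicategory over $X$. For $-1\le j\le k$ we construct a $(j+1)$-fold semisimplicial space $X[W_{\le j}]$ over $X$ with the following property.

$(*)$ Let $Z$ be a globular $l$-fold semisimplicial space, $l>j$, with $Z_{\le j}=NW_{\le j}$. Maps $Z\to X$ extending the given map on $NW_{\le j}$ are the same as maps $Z\to X[W_{\le j}]$ that are the identity on $NW_{\le j}$.

Put $X[W_{\le-1}]=X$. Given stage $j-1$, apply $(*)$ to $NW_{\le j}$ to obtain
$$g_j:NW_{\le j}\longrightarrow X[W_{\le j-1}].$$
Put $X[W_{\le j}]=\check C(g_j)$, with the new index written last.

By stage $j-1$, a map $Z\to X$ as in $(*)$ amounts to a map $Z\to X[W_{\le j-1}]$ restricting to $g_j$ on $Z_{\le j}$. Since $Z$ is globular, this prescribes the map wherever $m_{j+1}=0$. The universal property of the Čech nerve then gives $(*)$ at stage $j$.

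The construction is functorial in $W$ and $X$. Write $P_{x,y}X$ for the space of paths between the images of two objects $x,y$. The fibre of $X[W]_{1,\bullet}$ over $(x,y)$ is $(P_{x,y}X)[W(x,y)]$. Iterating, the fibre of $X[W_{\le j}]_{1,\dots,1}$ over a pair of parallel $j$-cells is an iterated path space of $X$. A morphism over $X$ induces equivalences on these fibres.

We call $W$ *dense* if each $g_j$, $0\le j\le k$, is surjective on $\pi_0$ in degree $(1,\dots,1)$.

**Lemma 1.3.** *Let $W$ be a $k$-semicategory over $X$.*

1. *$X[W]$ is a Segal object, and $X[W]_{\le k}=NW$.*
2. *If $X$ is an $n$-type and $k<n$, then $X[W]$ is levelwise $(n-k-1)$-truncated.*
3. *If $W$ is dense, then each $g_j$ is levelwise surjective on $\pi_0$, and $\|X[W]\|\to X$ is an equivalence.*

**Proof.** Assume (1) for $W_{\le j-1}$. By globularity, $g_j$ is an equivalence in each degree containing a zero. Hence $\check C(g_j)$ is globular. It satisfies the Segal conditions because limits commute with limits.

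For (2), a fibre product of sets over an $m$-type, $m\ge1$, is an $(m-1)$-type.

For (3), the Segal conditions build each remaining degree from degree $(1,\dots,1)$ by fibre products over sets on which $g_j$ is bijective. Such fibre products preserve surjections on $\pi_0$. We then realise one variable at a time, starting from the last. $\square$

### 1.3. Classifying spaces

**Definition 1.4.** A *weakly unital $0$-groupoid* is a set $A$. We put $\pi_0A=A$, and the equivalences are the bijections.

For $n>0$, a *weakly unital $n$-groupoid* is an $n$-semicategory $A$ such that all $A(x,y)$ are weakly unital $(n-1)$-groupoids, and

1. the semicategory $\tau A$ with sets of arrows $\pi_0A(x,y)$ is a groupoid;
2. the morphisms from $A(x,y)\times A(y,z)$ to $A(x,y)\times A(x,z)$ and to $A(x,z)\times A(y,z)$, given by $(f,g)\mapsto(f,f\cdot g)$ and $(f,g)\mapsto(f\cdot g,g)$, are equivalences.

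We let $\pi_0A$ be the set of isomorphism classes of $\tau A$. A morphism is an *equivalence* if it is surjective on $\pi_0$ and is an equivalence on each $A(x,y)$.

By induction, these objects are closed under finite products and $\pi_0$ preserves such products, so the definition makes sense. Condition (2) says, without using whiskerings, that composing with any $1$-cell is an equivalence. A $1$-cell representing an identity of $\tau A$ is thus a weak unit in the sense sketched in [Sim].

**Proposition 1.5.** *For an $n$-semicategory $A$ over $X$, the following are equivalent.*

*(a) $A$ is a weakly unital $n$-groupoid and $\|A\|\to X$ is an equivalence.*

*(b) $A_{\le n-1}$ is dense and $g_n:NA\to X[A_{\le n-1}]$ is an equivalence.*

*Moreover, on $\mathcal G_n$ the functor $\|-\|$ takes values in $n$-types, preserves finite products and $\pi_0$, and preserves and reflects equivalences.*

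**Proof.** The case $n=0$ is trivial. By induction, (b) is equivalent to the following condition.

(c) The map $\operatorname{Ob}A\to\pi_0X$ is surjective, each $A(x,y)$ lies in $\mathcal G_{n-1}$, and each $\|A(x,y)\|\to P_{x,y}X$ is an equivalence.

We may assume that all $A(x,y)$ lie in $\mathcal G_{n-1}$. Put $B_m=\|NA_{m,\bullet}\|$. By induction $B$ satisfies the Segal condition, with spaces of arrows $B(x,y)=\|A(x,y)\|$.

If (c) holds, then $B$ is the Čech nerve of $\operatorname{Ob}A\to X$, so $\|A\|\simeq X$. The conditions of Definition 1.4 hold in a Čech nerve, and by induction they are detected by realisation. This gives (a).

For the converse we use the delooping argument of Segal [Seg]. Assume (a), so that composing with any arrow of $B$ is an equivalence. Fix an object $y$, and let $E_m\subset B_{m+1}$ consist of the simplices with last vertex $y$. Forgetting that vertex gives a cartesian transformation $E\to B$. By descent [Lur, 6.1.3.9], the fibre of $\|E\|\to\|B\|$ over $x$ is $B(x,y)$. The inclusions $E_m\subset B_{m+1}$ contract this map to $y$. It therefore suffices to show that $\|E\|$ is contractible.

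Choose $u\in B(y,y)$, and let $E'_m$ be the fibre over $u$ of the last-edge map $B_{m+2}\to B_1$. Omitting the vertex $m+1$ gives a map $E'\to E$. It is an equivalence, being composition with $u$. On the other hand, the maps $E'_m\to E_{m+1}$ extend $\|E'\|\to\|E\|$ over a cone with apex $u$. Thus $\|E\|$ is contractible, and (c) holds.

The last assertions follow from (c) by induction. For products, note that $A\times A'$ satisfies (c) over $\|A\|\times\|A'\|$. $\square$

**Corollary 1.6.** *Let $W$ be a dense $(n-1)$-semicategory over an $n$-type $X$. Then $X[W]$ is the nerve of a weakly unital $n$-groupoid with classifying space equivalent to $X$.*

**Proof.** Combine Lemma 1.3 and Proposition 1.5. $\square$

## 2. Pasting schemes

### 2.1. Basic results

**Definition 2.1.** A *scheme* is a finite connected directed plane graph with at least one edge and no directed cycles, having exactly one source and one sink, both on the unbounded face. By *faces* we mean the bounded faces. We write $K(d)$ for the contractible CW complex formed by a scheme $d$ and its faces.

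Schemes are taken up to orientation-preserving isomorphism, and they have no nontrivial automorphisms. We draw edges from left to right. Paths in a graph are directed and nonempty. We use the following standard facts, which go back to Power [Pow]; see also [HORR].

**(P1)** At each vertex, the incoming edges are consecutive in the cyclic order.

**(P2)** Each face is bounded by two paths, its *top* and its *bottom*, meeting only at their ends. The scheme itself has a top and a bottom, which may meet elsewhere.

**(P3)** A *move* replaces the top of a face, occurring in a path, by its bottom. Write $p\le q$ if a sequence of moves leads from $p$ to $q$. Any two such sequences are related by transpositions of consecutive moves acting on edge-disjoint subpaths. The paths and faces used form a scheme $d(p,q)$ with top $p$ and bottom $q$, and $d$ itself is of this form. If there is a path from $x$ to $y$, there is a greatest one.

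Schemes can be composed horizontally, by joining a sink to a source, and vertically, by gluing a bottom to a top. The factors embed in the composite, and these operations satisfy associativity and interchange. For $p\le q\le q'$ we have $d(p,q')=d(p,q)\circ d(q,q')$.

A scheme is *full* if each of its edges borders a face. Composites of full schemes are full.

Let $\alpha$ be a face of a scheme $c$, and let $\sigma$ be a full scheme whose top and bottom have the same lengths as those of $\alpha$. We *substitute* $\sigma$ for $\alpha$ by removing the interior of $\alpha$ and gluing in $K(\sigma)$. This may identify vertices of $c$, but it identifies no edges.

By (P3), $c$ is a composite of single faces and edges, and substitution replaces one factor. The result is therefore a scheme containing $\sigma$. It is full exactly when $c$ is. Substitutions at distinct faces commute.

### 2.2. Independent pieces

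**Definition 2.2.** A *piece* of a scheme $d$ is a full scheme $\sigma$ such that $K(\sigma)$ is a subcomplex of $K(d)$. Pieces $\sigma_1,\dots,\sigma_k$ are *independent* if $d$, together with these pieces, is obtained from some scheme $c$ by substitution for $k$ distinct faces.

**Proposition 2.3.** *Pieces are independent if and only if they are pairwise independent. In this case $c$ and its $k$ faces are uniquely determined.*

**Proof.** A *pinch* of a piece $\sigma$ is a vertex $v$, other than its source and sink, lying on both its top and its bottom. Since $\sigma$ is full, its top and bottom enter $v$ by distinct edges, and all angles between these edges belong to faces of $\sigma$. The same is true of the outgoing edges.

Suppose that two pieces with no common face are both pinched at $v$. Then one lies above the other on the incoming side, and likewise on the outgoing side. We say that they *cross* at $v$ if these two orders differ. Call two pieces *compatible* if they have no common face and cross nowhere.

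*Step 1: a single piece.* Delete the interior edges and vertices of $\sigma$. Split each pinch into two vertices. The upper copy keeps the top edges of $\sigma$ and all edges above them. The lower copy keeps the bottom edges and all edges below them. By (P1) this can be done in the plane, and it merges the regions occupied by $\sigma$ into a single face $\alpha$.

The resulting connected graph $d/\sigma$ maps to $d$, so it has no directed cycles. The top and bottom of $\sigma$ survive, so no source or sink is created. Hence $d/\sigma$ is a scheme. The procedure is exactly inverse to substitution, which proves existence and uniqueness for $k=1$.

*Step 2: the pieces of $d/\sigma$ not containing $\alpha$ correspond bijectively to the pieces of $d$ compatible with $\sigma$.*

Let $\rho$ be such a piece of $d/\sigma$. By Step 1 it arises from a substitution. Performing this substitution after that of $\sigma$ shows that $\rho$ embeds in $d$. It passes through at most one copy of each pinch of $\sigma$, so it is compatible with $\sigma$.

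Conversely, let $\rho\subset d$ be compatible with $\sigma$. Each edge of $\rho$ borders a face of $\rho$, so it survives in $d/\sigma$. Let $v\in\rho$ be a pinch of $\sigma$. Two edges bounding an angle of a face of $\rho$ go to the same copy of $v$. If $v$ is not a pinch of $\rho$, such angles connect all the edges of $\rho$ at $v$. If it is a pinch, they connect the incoming edges and the outgoing edges separately, and the two groups go to the same copy because there is no crossing. Thus $\rho$ lifts uniquely to $d/\sigma$.

*Step 3.* The bijection of Step 2 preserves and reflects compatibility. Only crossings at a pinch $v$ of $\sigma$ need attention. If two pieces lift to the same copy of $v$, their two orders are unchanged. If they lift to different copies, they lie on opposite sides of $\sigma$, and so they do not cross at $v$.

Now $\sigma_1,\dots,\sigma_k$ are independent exactly when $\sigma_2,\dots,\sigma_k$ lift to independent pieces of $d/\sigma_1$ that do not contain the new face. By induction, $c$ is unique, and independence is equivalent to pairwise compatibility. $\square$

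### 2.3. Polygraphs

A *polygraph* $S$ will mean a directed graph with a set of *generators*, each having a pair of parallel nonempty paths as source and target. Every scheme is a polygraph, with its faces as generators. A scheme *labelled in $S$* is a scheme $d$ with a map of polygraphs $d\to S$.

Fix a disc $D_{a,b}$ whose top and bottom consist of $a$ and $b$ unit intervals. Attaching such discs to the graph of $S$ gives a CW complex $K(S)$, functorially in $S$.

A topological space $X$ has a singular polygraph $S(X)$. Its vertices are the points of $X$, its edges are the maps $[0,1]\to X$, and its generators are the maps $D_{a,b}\to X$ for $a,b\ge1$. Maps $S\to S(X)$ are the same as maps $K(S)\to X$. We call a path in the graph of $S(X)$ a *word*.

## 3. The groupoid of a space

Throughout this section, $X$ is a topological space and $I=[0,1]$.

### 3.1. A cube complex

Let $V$ be the $2$-semicategory of points of $X$, words, and full schemes labelled in $S(X)$. A $2$-cell $s$ of $V$ defines a map $|s|:K(s)\to X$.

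For each unlabelled full scheme $s$, with top and bottom of lengths $a$ and $b$, fix a map $\chi_s:D_{a,b}\to K(s)$ extending the evident map on the boundary. A *rule* from $s_0$ to $s_1$, for parallel $2$-cells of $V$, is a homotopy from $|s_0|\chi_{s_0}$ to $|s_1|\chi_{s_1}$ relative to $\partial D_{a,b}$.

**Construction 3.1.** A *cube* is a full scheme $c$ labelled as above, except that the faces in some set $H$ are labelled by rules with the matching boundary words.

A face $T$ of $I^H$ sets certain coordinates equal to $0$ or $1$. For each such coordinate, substitute the source or the target of the corresponding rule. This gives a cube $c_T$. For parallel words $p,q$, let $Q(p,q)$ be the cube complex with one cell $I^H$ for each cube $c$ with top $p$ and bottom $q$, the face $T$ being glued to the cell of $c_T$.

The vertices of $Q(p,q)$ are the $2$-cells of $V$ from $p$ to $q$. Composition of schemes commutes with substitution, and so gives cubical maps
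$$Q(p,q)\times Q(q,q')\to Q(p,q'),\qquad Q(p,q)\times Q(p',q')\to Q(pp',qq').$$
They satisfy associativity and interchange strictly. Their nerve is a $2$-fold Segal object $Q_{\bullet,\bullet}$, with a map $NV\to Q$.

**Proposition 3.2.** *Each $Q(p,q)$ is a $1$-type.*

**Proof.** A vertex of the link of $s$ consists of a piece of $s$, a rule, and a choice of an end of that rule equal to the labelled piece. A simplex of the link is a corner of a cube at $s$. By Proposition 2.3, such a corner is determined by its set of vertices, and a finite set of vertices comes from a corner exactly when each pair does. The links are therefore simplicial flag complexes.

Gromov's criterion says that a cube complex with flag links has CAT(0), hence contractible, universal covers. It holds without finiteness assumptions [Lea, Appendix B]. $\square$

It follows that $\check C(NV\to Q)$ is a levelwise discrete Segal object. It is the nerve of a $3$-semicategory $W$ with $W_{\le2}=V$. The $3$-cells of $W$ are the homotopy classes of paths between vertices of the complexes $Q(p,q)$.

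### 3.2. The map to the space

For a cube $c$ and faces $T'\subset T$ of $I^H$, the maps $\chi_s$ induce a map $K(c_T)\to K(c_{T'})$. These maps compose strictly. Let $\Lambda(c)$ be obtained from $\coprod_TK(c_T)\times T$ by gluing $K(c_T)\times T'$ to $K(c_{T'})\times T'$ along them.

Attaching the products in order of increasing $\dim T$ shows that $\Lambda(c)\to I^H$ is a homotopy equivalence. Thus $\Lambda(c)$ is contractible. The labels define a map $\Lambda(c)\to X$, in which each rule is evaluated at the time given by its own coordinate.

A cell $x$ of $Q_{m,n}$ is a grid of cubes. Let $c_x$ be their composite and $H_x$ its set of faces labelled by rules. For $n=0$ the composite is a path, and for $m=0$ it is a point; in these cases $\Lambda(c_x)=K(c_x)$. A semisimplicial face $x'$ of $x$ has a composite that is a factor of $c_x$. This gives a map
$$\Lambda(c_{x'})\times I^{H_x\setminus H_{x'}}\longrightarrow\Lambda(c_x).\tag{3.1}$$
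Its composite with the map to $X$ does not depend on the second factor.

**Lemma 3.3.** *There are maps $\varphi_x:\Delta^m\times\Delta^n\times I^{H_x}\to\Lambda(c_x)$, natural in $X$, such that*

1. *on a face $T$ of $I^{H_x}$, the map $\varphi_x$ is the map chosen for the cell $x_T$;*
2. *on the face of $\Delta^m\times\Delta^n$ corresponding to $x'$, it is $\varphi_{x'}\times{\rm id}$ followed by (3.1).*

**Proof.** Use induction on $m+n+|H_x|$. The two conditions prescribe $\varphi_x$ on the boundary of a ball. They agree on overlaps, since the maps (3.1) are transitive and commute with the inclusions of cubical faces. The extension exists because $\Lambda(c_x)$ is contractible.

The spaces $\Lambda(c_x)$ depend only on the image of $x$ under $X\to *$. We make the choices for the point and use them for all $X$. $\square$

Composing with $\Lambda(c_x)\to X$ gives a natural map $f:\|Q\|\to X$. Since $NW$ maps to $Q$, this makes $W$ a $3$-semicategory over $X$.

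**Proposition 3.4.** *$W$ is dense over $X$.*

**Proof.** Each point of $X$ is an object. Each path is a word of length one, and $f$ sends this word to a reparametrisation of the path. This treats $g_0$ and $g_1$.

Fix parallel words $p,q$ of lengths $a,b$, and put $D=D_{a,b}$. The maps $\varphi_p$ and $\varphi_q$, with two constant sides, give a homotopy equivalence $\partial I^2\to\partial D$. Extend it to $\beta:I^2\to D$. Let $\Omega$ be the space of maps $D\to X$ with boundary $(p,q)$. Let $Y$ be the space of maps $I^2\to X$ with the corresponding boundary. Then $\beta^*:\Omega\to Y$ is a weak equivalence.

The space $Y$ is the fibre of $X[W_{\le1}]_{1,1}$ over $(p,q)$. The maps $g_2$ and $g_3$ are induced by the map $g:Q(p,q)\to Y$ adjoint to $f$. We must show that the vertices of $Q(p,q)$ meet all components of $Y$, and that every path between their images lifts up to homotopy.

For a vertex $s$ we have $g(s)=|s|\varphi_s$. Since $K(s)$ is contractible, we can fix a homotopy $\eta_s$ from $\varphi_s$ to $\chi_s\beta$ relative to $\partial I^2$. If $s$ is a single face labelled by $\omega\in\Omega$, then $g(s)$ lies in the component of $\beta^*\omega$. This treats $g_2$.

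Now let $h$ be a rule from $s$ to $t$, and let $c$ be the cube consisting of one face labelled by $h$. It is an edge of $Q(p,q)$, and
$$\Lambda(c)=K(s)\cup(D\times I)\cup K(t).$$
Compare $\varphi_c:I^2\times I\to\Lambda(c)$ with the concatenation of $\eta_s$, $\beta\times{\rm id}$ and $\eta_t^{-1}$. They agree at both ends. On $\partial I^2\times I$ they agree up to a reparametrisation of $I$, which has no effect in $X$ because $h$ fixes the boundary. As $\Lambda(c)$ is contractible, the image of this edge in $Y$ is homotopic, relative to its ends, to
$$(|s|\eta_s)*(\beta^*h)*(|t|\eta_t)^{-1}.$$
Here $h$ ranges over all paths in $\Omega$ between two fixed points. Hence every homotopy class of paths from $g(s)$ to $g(t)$ occurs. $\square$

**Corollary 3.5.** *For $n\le4$, the formula $\Pi_nX=X[W_{\le n-1}]$ defines a functor from topological $n$-types to $\mathcal G_n$. There is a natural equivalence $\|\Pi_nX\|\simeq X$, and $\Pi_n$ sends weak equivalences to equivalences.*

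**Proof.** Apply Corollary 1.6 and Proposition 1.5. Levelwise discrete Segal objects form an ordinary category, so the resulting $(\infty,1)$-functor is an ordinary functor. $\square$

## 4. Comparing with homotopy types

It remains to connect an arbitrary $A\in\mathcal G_n$ with $\Pi_n\|A\|$.

### 4.1. Free 2-semicategories

Let $F(S)$ be the free $2$-semicategory on a polygraph $S$. Its $1$-cells are the paths of $S$. Its $2$-cells are the terms built from generators using $\cdot$ and $\circ$, modulo associativity and interchange.

A term determines a full scheme labelled in $S$, with one face for each occurrence of a generator, and the relations preserve this scheme. Thus a cell $x$ of $NF(S)$ has a composite scheme $d_x\to S$, understood to be a point in degrees $(0,m)$. Replacing each occurrence of a generator by its face lifts $x$ canonically to $NF(d_x)$. These lifts are compatible with taking faces.

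The *spine* ${\rm Sp}(S)\subset NF(S)$ consists of all cells of degrees $(0,m)$ and $(m,0)$, together with the generators in degree $(1,1)$. The classifying space of a free category is equivalent to its generating graph, so $\|{\rm Sp}(S)\|\simeq K(S)$. In particular, the spine of a scheme is contractible.

**Lemma 4.1.** *For each scheme $d$, the space $\|F(d)\|$ is $3$-connected.*

**Proof.** Put $F=F(d)$ and let $X$ be a $3$-type. We show that any two maps $\|F\|\to X$ that are homotopic on the spine are homotopic.

The given homotopy identifies the two versions of $X[F_{\le1}]$, so we obtain two maps $NF\to X[F_{\le1}]$. Their target is levelwise $1$-truncated. Their fibre product is therefore the nerve of a $2$-semicategory $Z$, with $Z_{\le1}=F_{\le1}$ and two projections to $F$. By $(*)$ applied to the spine, the homotopy supplies a $2$-cell of $Z$ over $(\alpha,\alpha)$ for each generator $\alpha$. Since $F$ is free, the two projections have a common section. This gives the required homotopy.

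Apply this to the $3$-truncation map of $\|F\|$ and a constant map. As the spine is contractible, the truncation map is null-homotopic. $\square$

**Lemma 4.2.** *For each polygraph $S$, the pair $(\|F(S)\|,\|{\rm Sp}(S)\|)$ is $3$-connected. With any local coefficients, the map*
$$H^4\big(\|F(S)\|,\|{\rm Sp}(S)\|\big)\longrightarrow\prod_xH^4\big(\|F(d_x)\|,\|{\rm Sp}(d_x)\|\big)$$
*is injective, where $x$ ranges over the cells of $NF(S)$.*

**Proof.** Let $\Delta[x]\to NF(S)$ be the representable object classifying $x$, and let $\Delta'[x]$ be the preimage of the spine. The canonical lifts give maps of pairs, natural in $x$,
$$(\Delta[x],\Delta'[x])\longrightarrow(NF(d_x),{\rm Sp}(d_x))\longrightarrow(NF(S),{\rm Sp}(S)).$$
The homotopy colimit of the left-hand pairs over the category of cells is the right-hand pair. After realisation, the latter is thus a homotopy retract of the homotopy colimit of the middle pairs.

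The middle pairs are $3$-connected by Lemma 4.1. Their homotopy colimit is therefore $3$-connected, and its $H^4$ is the inverse limit of their groups $H^4$. Both assertions follow. $\square$

### 4.2. Pasting with weak units

Fix a scheme $d$ with $k$ faces, a $2$-semicategory $B$ and a morphism $b:F(d)\to B$. Choose a $2$-cell $u_e:b(e)\Rightarrow b(e)$ for each edge $e$. We shall use long vertical powers of these cells in place of identities.

For a path $p=e_1\dots e_l$ and positive integers $w(e_i)$, put
$$U(w)=u_{e_1}^{w(e_1)}\cdot\ldots\cdot u_{e_l}^{w(e_l)}.$$
By interchange, $U(w)\circ U(w')=U(w+w')$.

A *presentation* of a pair $p\le q$ consists of a sequence of moves $p=p_0,\dots,p_l=q$, across faces $\alpha_1,\dots,\alpha_l$, and of positive weights $w_i$ on each $p_i$. Let $M_i$ be the horizontal composite of $b(\alpha_i)$ with the cells $u_e$ for the remaining edges of $p_{i-1}$. The *value* of the presentation is
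$$U(w_0)\circ M_1\circ U(w_1)\circ\dots\circ M_l\circ U(w_l).$$
The *total weight* of an edge $e$ of $d(p,q)$ is the number of occurrences of $u_e$ in this expression.

**Lemma 4.3.** *Any assignment of integers at least $2k+3$ to the edges of $d(p,q)$ is the total weight of a presentation, and all such presentations have the same value. These values are compatible with horizontal composition. They are compatible with vertical composition when total weights are added.*

**Proof.** Fix a sequence of moves. An edge lies on some consecutive paths $p_i,\dots,p_j$. Its least possible total weight is $2(j-i)+1\le2k+1$. The prescribed weight can therefore be reached, with an excess of at least $2$.

By interchange, $U(w_{i-1})\circ M_i\circ U(w_i)$ is a horizontal composite in which an edge untouched by the move contributes $u_e^{w_{i-1}(e)+1+w_i(e)}$. We may thus shift weight along an edge from one path to the next. For a fixed sequence of moves, the value depends only on the total weights.

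By (P3), it remains to transpose two consecutive moves $\alpha=\alpha_i$ and $\alpha'=\alpha_{i+1}$ acting on edge-disjoint subpaths. By interchange,
$$U(w_{i-1})\circ M_i\circ U(w_i)\circ M_{i+1}\circ U(w_{i+1})$$
is the horizontal composite of powers of the untouched $u_e$ and of two cells $U\circ b(\alpha)\circ U$ and $U\circ b(\alpha')\circ U$.

In these two cells, the exponents on the bottom of $\alpha$ and on the top of $\alpha'$ are at least $3$. By shifting the excess weights, we can arrange the same on the top of $\alpha$ and on the bottom of $\alpha'$. Exponents that are all at least $3$ can be obtained with either order of the two moves. The transposed sequence therefore gives the same value.

Concatenating presentations proves the vertical compatibility. For the horizontal one, present $pp'\le qq'$ by making first the moves from $p$ to $q$, and then those from $p'$ to $q'$. Interchange splits the value into values of presentations of $p\le q$ and $p'\le q'$, with the same total weights. $\square$

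**Proposition 4.4.** *Let $A\in\mathcal G_4$, let $d$ be a scheme, and let $b:F(d)\to A_{\le2}$ be a morphism. Then $\|b\|:\|F(d)\|\to\|A\|$ is zero on $\pi_4$.*

**Proof.** We first map $F(d)$ to a $2$-semicategory $G$ with contractible classifying space. The objects of $G$ are the vertices of $d$. A $1$-cell is a path $p$ together with a rational number $t(e)\in(0,1)$ for each of its edges. There is a single $2$-cell $(p,t)\Rightarrow(q,t')$ if $p\le q$ and $t(e)<t'(e)$ for every edge common to $p$ and $q$, and there is none otherwise. If $p\le q\le q'$, an edge common to $p$ and $q'$ lies on $q$. Hence vertical composites exist. Horizontal composition is concatenation.

Each nonempty $G(x,y)$ is a strict partial order in which every finite set has a strict upper bound: take the greatest path, with all $t'(e)$ close to $1$. Finite products of these semicategories have the same property, so their realisations are contractible. Thus $\|G\|$ is equivalent to the order complex of the vertices of $d$. This is a cone on the source.

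Define $F(d)\to G$ by giving each edge the number $1/2$. For even $N$, let $G_N\subset G$ be the part in which all numbers lie in $\frac1N\mathbb Z$. Let $\xi\in\pi_4\|F(d)\|$. By compactness, $\xi$ becomes zero in some $\|G_N\|$.

Choose each $u_e$ to represent the identity of $b(e)$ in the appropriate groupoid $\tau(A(x,y))$. We define a morphism $G_N\to A_{\le2}$. It sends $(p,t)$ to $b(p)$. It sends $(p,t)\Rightarrow(q,t')$ to the value given by Lemma 4.3 for the total weights
$$(2k+3)\,N\,\big(t'(e)-t(e)\big),$$
where $t(e)=0$ if $e\notin p$, and $t'(e)=1$ if $e\notin q$. These weights are integers at least $2k+3$, and they add under vertical composition, so we do obtain a morphism. Its restriction $b':F(d)\to A_{\le2}$ kills $\xi$.

It remains to show that $\|b\|\simeq\|b'\|$. The two morphisms agree on $1$-cells, and $b'(\alpha)=U\circ b(\alpha)\circ U$ for each face $\alpha$. Composition induces semifunctors
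$$\tau(A(x,y))\times\tau(A(y,z))\to\tau(A(x,z)),$$
and a semifunctor of groupoids preserves identities. Each $U(w)$ therefore represents an identity, so there is a $3$-cell from $b(\alpha)$ to $b'(\alpha)$.

Now $NA_{\bullet,\bullet,1,0}$ is the nerve of a $2$-semicategory whose $2$-cells are the $3$-cells of $A$. By freeness, the chosen $3$-cells define a map $NF(d)\to NA_{\bullet,\bullet,1,0}$. Its two faces in the third variable are $b$ and $b'$, and it realises to the desired homotopy. $\square$

### 4.3. The comparison

The maps $\varphi_x$ of Lemma 3.3, for grids without rules, depend only on the underlying schemes. They define a map
$$r:\|F(S)\|\longrightarrow K(S),$$
natural in the polygraph $S$.

There is also a natural map $\kappa:K(S)\to\|{\rm Sp}(S)\|$. It is the evident map on vertices and edges. For each pair of lengths, we choose an extension over the corresponding disc, with values in the contractible spine of the scheme with one face.

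The restriction of $\kappa r$ to the spine is naturally homotopic to the identity. Indeed, we construct the homotopy by induction on the cells $x$ of the spine, with values in the contractible space $\|{\rm Sp}(d_x)\|$, making one choice for each unlabelled shape. We fix this homotopy.

**Proposition 4.5.** *Let $A\in\mathcal G_n$ with $2\le n\le4$, and let $b:F(S)\to A_{\le2}$ be a morphism. The space of homotopies from $\|b\|$ to $\|b\|\kappa r$ that extend the fixed homotopy on the spine is contractible.*

**Proof.** Such a homotopy is a section of a fibration over $\|F(S)\|$, prescribed on the spine. The fibres are path spaces of $\|A\|$, so they are $3$-truncated. By Lemma 4.2, the base is obtained from the spine, up to equivalence, by attaching cells of dimension at least $4$. The space of extensions is therefore empty or contractible. It is nonempty exactly when the primary obstruction in the relative $H^4$ vanishes.

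By Lemma 4.2 again, it suffices to check this when $S=d$ is a scheme. The spine is then contractible and $\|F(d)\|$ is $3$-connected. The obstruction is the difference of the two homomorphisms $\pi_4\|F(d)\|\to\pi_4\|A\|$.

For $n\le3$ the target is zero. For $n=4$, the first homomorphism vanishes by Proposition 4.4. The second vanishes because it factors through $\pi_4K(d)=0$. $\square$

**Theorem 4.6.** *For $n\le4$, the functors $\|-\|$ and $\Pi_n$ induce mutually inverse equivalences between $L\mathcal G_n$ and $\mathcal S_{\le n}$.*

**Proof.** The categories $\mathcal G_0$ and $\mathcal G_1$ are those of sets and groupoids, so assume $n\ge2$. Localising topological $n$-types along the weak equivalences gives $\mathcal S_{\le n}$. By Corollary 3.5, it suffices to construct natural equivalences
$$A\longleftarrow DA\longrightarrow\Pi_n\|A\|$$
in $\mathcal G_n$. Put $X=\|A\|$, and let $W$ be the $3$-semicategory attached to $X$ in Section 3.

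*The common $2$-cells.* Let $S_A$ be the polygraph whose vertices and edges are the objects and $1$-cells of $A$. Its generators from $p$ to $q$ are the $2$-cells of $A$ between the composites of $p$ and of $q$. Put $F=F(S_A)$, and let $b:F\to A_{\le2}$ be the evident morphism.

The map $\|b\|\kappa:K(S_A)\to X$ corresponds to a map $S_A\to S(X)$. Sending each term to its labelled scheme gives a morphism $c:F\to W_{\le2}$. Both $b$ and $c$ are natural in $A$, and by construction $f\|c\|=\|b\|\kappa r$.

Proposition 4.5 gives a homotopy $\|b\|\simeq f\|c\|$, and this homotopy can be chosen coherently in $A$. Indeed, the space of natural choices is a limit over the twisted arrow category of $\mathcal G_n$. Its term at $A\to A'$ is the space of Proposition 4.5 for the composite $F(S_A)\to A_{\le2}\to A'_{\le2}$. Every term is contractible, and hence so is the limit.

We have thus made $F$, naturally in $A$, into a $2$-semicategory over $X$ for which both $b$ and $c$ are morphisms over $X$. It is dense. Indeed, $A$ is dense by Proposition 1.5, the morphism $b$ is bijective on objects, and every $1$-cell or $2$-cell of $A$ lifts to $F$ with any prescribed lift of its boundary.

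*The case $n\le3$.* Put $DA=X[F_{\le n-1}]$. It lies in $\mathcal G_n$ by Corollary 1.6. The morphisms $b$ and $c$ map it to $X[A_{\le n-1}]\simeq NA$ and to $X[W_{\le n-1}]=\Pi_nX$.

*The case $n=4$.* Let $F_A$ be the $3$-semicategory extending $F$ whose $3$-cells from $s$ to $t$ are those of $A$ from $b(s)$ to $b(t)$. Define $F_W$ in the same way using $c$. Both are dense over $X$. Form the fibre product
$$NF_A\times_{X[F]}NF_W.$$
Since $X[F]$ is levelwise $1$-truncated, this is a levelwise discrete Segal object. It is the nerve of a $3$-semicategory $R$ over $X$, with $R_{\le2}=F$.

By $(*)$, the map $g_3$ for $R$ is the structure map to $X[F]$. It is surjective on $\pi_0$, because both factors are. Thus $R$ is dense. Put $DA=X[R]$, which lies in $\mathcal G_4$ by Corollary 1.6. The morphisms $R\to F_A\to A_{\le3}$ and $R\to F_W\to W$ over $X$ map $DA$ to $A$ and to $\Pi_4X$.

In both cases, $D$ and the two transformations take values in levelwise discrete Segal objects, so they are an ordinary functor and ordinary natural transformations. The transformations commute with the equivalences of the classifying spaces with $X$. They are therefore equivalences by Proposition 1.5. $\square$

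**Corollary 4.7.** *Let $A$ and $B$ be weakly unital $n$-groupoids, $n\le4$. Their morphisms in the homotopy category of $\mathcal G_n$ correspond bijectively to the homotopy classes of maps $\|A\|\to\|B\|$. If $\|A\|\simeq\|B\|$, then $A$ and $B$ are connected by a zig-zag of equivalences.*

**Proof.** The first assertion follows from Theorem 4.6. For the second, a homotopy equivalence $\|A\|\to\|B\|$ gives the zig-zag
$$A\leftarrow DA\to\Pi_n\|A\|\to\Pi_n\|B\|\leftarrow DB\to B.\qquad\square$$
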